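\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}
\title[Failure of the spacing law in the Keller--Rubinow model]%
{Self-similar precipitation and failure of the spacing law in the
Keller--Rubinow model at finite reaction rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Keller--Rubinow model for Liesegang bands on the
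half-line.  Two reactants combine into a diffusing product, which
starts to precipitate wherever it reaches a supersaturation threshold.
No fast reaction limit is taken.  The reaction rate, the diffusivities,
and the saturation threshold are arbitrary, and the second reactant may
be mobile or immobile.  We treat all Lipschitz regularizations of the
threshold law, as well as the solutions of the discontinuous problem
which are their limits.

We prove that the concentration converges uniformly, in similarity
variables, to an explicit profile, and that the precipitate converges
weakly to an explicit continuous density.  Neither limit depends on the
reaction rate, the regularization, or the initial concentration of the
product.  It follows that the model does not obey the spacing law of
Liesegang patterns: in the supercritical regime, the ratio of the
positions of consecutive bands tends to one and the width of the bands
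tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

A reaction which is switched on when a concentration reaches a
threshold, and which stays on afterwards, is the simplest form of relay
hysteresis.  Parabolic equations with such a term are locally well
posed when the threshold is met transversally \cite{GST}.  Without
transversality, existence theory requires that the relay be completed
by fractional values \cite{Visintin}, and the qualitative behavior of
solutions is poorly understood.

A classical example is the model which Keller and Rubinow \cite{KR}
proposed for Liesegang bands.  In experiments, precipitate appears in
separate bands of growing width, at positions $x_n$ for which
$x_{n+1}/x_n$ tends to a constant larger than one.  This is the
\emph{spacing law}; see \cite{ADMRZ,Henisch}.  The purpose of this
paper is to determine the pattern which the model produces at large
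distances.

We use the formulation in \cite{DHO1}.  Reactants with concentrations
$a$ and $b$ form a product $u$, which turns into an immobile
precipitate $d$.  In suitable units, on the quadrant
$Q=(0,\infty)^2$,
\begin{subequations}
\label{e.KR}
\begin{gather}
  a_t = \nu_a \, a_{xx} - k \, a b \,, \qquad
  b_t = \nu_b \, b_{xx} - k \, a b \,, \label{e.ab} \\
  u_t = u_{xx} + k \, a b - p \, R(u) \,, \qquad
  d_t = p \, R(u) \,, \qquad R(u) = (u-u_*)_+ \,, \label{e.u} \\
  a = a_0 \,, \quad \nu_b \, b_x = 0 \,, \quad u_x = 0
  \qquad \text{at } x=0 \,, \\
  a = d = 0 \,, \quad b = b_0 \,, \quad u = u_0
  \qquad \text{at } t=0 \,.
\end{gather}
\end{subequations}
The constants $\nu_a$, $k$, $a_0$, $b_0$ are positive, $\nu_b \geq 0$,
and $u_0 \geq 0$ is continuous with compact support.  At each $x$, the
precipitation function $p$ switches from $0$ to $1$ when $u$ reaches
the supersaturation threshold $u^*$.  Here $u^*>u_* \geq 0$, and $u_*$
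is the saturation threshold.

Rigorous work has focused on the case $\nu_b=u_*=0$.  Hilhorst
\emph{et al.}\ \cite{HHMO} constructed weak solutions and passed to the
fast reaction limit $k \to \infty$, where the term $kab$ becomes a
point source on a parabola.  For this limit model, Darbenas, van der
Hout, and Oliver obtained conditional uniqueness \cite{DHO2} and
identified a self-similar profile \cite{DHO1}.  In the supercritical
regime, where precipitation never ceases, they showed that this profile
is the only possible limit, and conjectured that solutions converge to
it.  Darbenas and Oliver \cite{DO} simplified the limit model further,
to a scalar integral equation, and proved that its band pattern breaks
down at a finite distance.  They suggested that the Keller--Rubinow
models should be read as describing a density of precipitate, and not
individual bands.  For the system at finite $k$, the evidence has been
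formal and numerical: Duley \emph{et al.}\ \cite{DFMO1,DFMO2} found
that secondary bands are a single grid cell wide.  We know of no
previous theorem on its long-time behavior.

We work with \eqref{e.KR} itself.  The discontinuous relay requires a
selection criterion.  We admit solutions for which $u_t$ is continuous,
and limits of these.  The class contains the solutions for all
Lipschitz regularizations of the threshold law, and it contains global
solutions for the discontinuous law.

Our main result, Theorem~\ref{t.main}, states that every such solution
satisfies
\begin{equation}
  u(\eta \sqrt t, t) \to \Phi(\eta) \quad \text{uniformly in } \eta \,,
  \qquad
  x \int_x^\infty p(y,\infty) \, \d y \to \gamma \,,
\end{equation}
as $t \to \infty$ and $x \to \infty$, respectively, with explicit
$\Phi$ and $\gamma$.  The precipitate $d$ converges weakly to a
continuous function of $\eta$.  Thus the behavior conjectured in
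\cite{DHO1} for $k=\infty$ holds at every finite rate and for all
diffusivities, and the interpretation suggested in \cite{DO} is
correct.  As a consequence, the spacing law fails
(Corollary~\ref{c.spacing}).

At finite $k$ the concentration meets the threshold at a smooth
maximum, so there is no transversality, and we make no attempt to
follow the individual bands.  Instead, we rescale and classify the
limits.  The proof has three parts.  First, we show that the time
derivative of the rescaled concentration is bounded, although the
source concentrates on a curve.  This prevents any single band from
surviving in the limit.  Second, we show that the limit has no gaps,
by comparing its time derivative with a dipole solution of the heat
equation.  Third, a weighted $L^1$ estimate identifies the limit.

Several tools are borrowed.  The sign of $u_t$ at switching points was
used to bound $u_t$ by Apushkinskaya and Uraltseva \cite{AU}, and the
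monotonicity in time of the depletion caused by precipitation goes back
to \cite{HHMO}.  Lemma~\ref{l.contact} is a version of the
Maria--Frostman maximum principle of potential theory \cite{Landkof}.
The $L^1$ estimate rests on Kato's inequality \cite{Kato} and is in the
spirit of Hilpert's inequality for hysteresis operators; see
\cite{Visintin}.

Section~\ref{s.model} defines solutions and states the results.
Section~\ref{s.first} contains the estimates for the first-stage
reaction.  In Section~\ref{s.limits} we derive the limit problem, in
Section~\ref{s.gaps} we exclude gaps, and in Section~\ref{s.identify}
we complete the proof.  A short discussion follows.  One estimate for
heat potentials is deferred to the appendix.

\section{The model and its self-similar profile}
\label{s.model}

System \eqref{e.ab} is independent of $u$.  It has a unique bounded
solution, which is smooth for $t>0$ and satisfies $0 \leq a \leq a_0$
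and $0 \leq b \leq b_0$; the functions $a$ and $b_0-b$ decay rapidly in
$x$.  It obeys a comparison principle in which $a$ and $b$ are ordered
oppositely.  We write $S=kab$, and extend $S$, $u$, $p$ evenly in $x$
when convenient.  Let
$\Theta_\nu(x,t) = (4\pi\nu t)^{-1/2} \exp(-x^2/4\nu t)$ for $t>0$ and
$\Theta_\nu=0$ otherwise, put $\Theta=\Theta_1$, and let $*$ denote
convolution in space-time.  By $\psi$ we denote the solution of
$\psi_t = \psi_{xx}+S$ with initial value $u_0$.

A \emph{switching law} is a non-decreasing function
$g \colon \R \to [0,1]$ which is zero on $(-\infty,u^*)$ and positive
on $(u^*,\infty)$.  The law of Keller and Rubinow is the step function
$g=\I_{[u^*,\infty)}$.  We set $\bar u(x,t)=\max_{t' \leq t} u(x,t')$.

\begin{definition}
\label{d.solution}
A \emph{solution} with switching law $g$ is a pair $(u,p)$, with $u$
bounded and continuous on $\overline Q$ and $p$ measurable, such that
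\begin{enumerate}[label={\upshape(\roman*)}]
\item $u = \psi - \Theta * (p \, R(u))$,
\item $g(\bar u-) \leq p \leq g(\bar u+)$ almost everywhere,
\item \label{i.switch} $p_t$ is a non-negative measure on $Q$ supported
in $\{u=\bar u\}$.
\end{enumerate}
It is \emph{regular} if $u_t$ is continuous in $Q$.  It is
\emph{admissible} if $u$ is a locally uniform limit of concentrations
of regular solutions with the same data and possibly different
switching laws.
\end{definition}

For the step function, these conditions describe the completed relay.
Regular solutions are admissible.  Every solution satisfies
$0 \leq u \leq \psi$, and $p_t=0$ on $\{u<u^*\}$.  We write
$p^*(x)=\lim_{t \to \infty} p(x,t)$.

\begin{lemma}
For Lipschitz $g$ there is exactly one solution, and it is regular.
For the step function there is an admissible solution.
\end{lemma}

\begin{proof}
Let $g$ be Lipschitz.  The map $u \mapsto g(\bar u) \, R(u)$ is causal
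and locally Lipschitz in the supremum norm, so Picard iteration and the
bound $0 \leq u \leq \psi$ give a unique global solution; $\psi$ is
bounded by Lemma~\ref{l.psi} below.  We have $u_t \in L^r_\loc(Q)$ for
all $r<\infty$, and $\abs{p_t} \leq \operatorname{Lip}(g) \abs{u_t}$.
Hence $(\partial_t-\partial_{xx}) u_t \in L^r_\loc(Q)$, and $u_t$ is
continuous.

Now take $g_n(u)=\min\{1,n(u-u^*)_+\}$.  The right hand sides of
\eqref{e.u} are uniformly bounded.  Along a subsequence, $u_n$
converges locally uniformly and $p_n$ converges weakly-$*$.  The three
conditions pass to the limit, because each strict inequality
$\bar u<u^*$, $\bar u>u^*$, or $u<\bar u$ on a compact set is
eventually shared by $u_n$.
\end{proof}

We next describe the limit.  Let $\alpha>0$ be the unique root, and
$\alpha\beta/2$ the common value, of
\begin{equation}
  a_0 \sqrt{\frac{\nu_a}\pi} \,
    \frac{\e^{-\alpha^2/4\nu_a}}{\erf(\alpha/2\sqrt{\nu_a})}
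  = b_0 \sqrt{\frac{\nu_b}\pi} \,
    \frac{\e^{-\alpha^2/4\nu_b}}{\erfc(\alpha/2\sqrt{\nu_b})} \,,
  \label{e.alpha}
\end{equation}
where the right hand side is read as $\alpha b_0/2$ when $\nu_b=0$.  We
put
\begin{equation}
  s(t)=\alpha\sqrt t \,, \qquad
  \Pc = \{x=s(t)\} \cap Q \,, \qquad
  \Oc = \{0<x<s(t)\} \,,
\end{equation}
and $\eta=x/\sqrt t$.  A source of strength $\alpha\beta/(2\sqrt t)$ on
$\Pc$ produces the concentration $\psi_\infty(x,t)=\Psi(\eta)$, where
\begin{equation}
  \Psi(\eta) = \Psi_0 \,
    \frac{\erfc(\max\{\eta,\alpha\}/2)}{\erfc(\alpha/2)} \,, \qquad
  \Psi_0 = \frac{\alpha\beta\sqrt\pi}2 \, \e^{\alpha^2/4}
    \erfc(\alpha/2) \,.
\end{equation}
We assume throughout that $u^*<\Psi_0$, so that the source is strong
enough to trigger precipitation.  Set
\begin{equation}
  W_0 = \Psi_0-u_* \,, \qquad
  u_c = \Psi_0 - W_0 \erfc(\alpha/2) \,.
\end{equation}
If $u^* \geq u_c$, we define $\gamma=0$ and
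$\Phi(\eta)=\Psi(\eta)-W_0 \erfc(\eta/2)$.  The maximum of this
function is $\Phi(\alpha)=u_c$.

In the \emph{supercritical} case $u^*<u_c$, we use the profile of
\cite{DHO1}, shifted by $u_*$.  With Kummer's function $M$, let
$f_\kappa(\eta)=\eta^\kappa M(\tfrac\kappa2,\kappa+\tfrac12,-\tfrac{\eta^2}4)$
and
\begin{equation}
  \Phi(\eta) =
  \begin{dcases}
    u_* + (u^*-u_*) \, f_\kappa(\eta)/f_\kappa(\alpha)
      & \text{if } \eta \leq \alpha \,, \\
    u^* \erfc(\eta/2)/\erfc(\alpha/2) & \text{if } \eta \geq \alpha \,,
  \end{dcases}
\end{equation}
where $\gamma=\kappa(\kappa-1)$ and $\kappa>1$ solves
\begin{equation}
  (u^*-u_*) \, \frac{f_\kappa'(\alpha)}{f_\kappa(\alpha)}
  + \frac{u^* \, \e^{-\alpha^2/4}}{\sqrt\pi \erfc(\alpha/2)}
  = \frac{\alpha\beta}2 \,.
  \label{e.kappa}
\end{equation}
Such a root exists.  Indeed, $f_1$ is a multiple of $\erf(\eta/2)$, so
that $u^*<u_c$ says that the left hand side is too small at $\kappa=1$.
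Kummer's transformation gives $f_\kappa>0$ and
$f_\kappa'/f_\kappa \geq \kappa/\eta-\eta/2$, so that it is too large
for large $\kappa$.  We fix one root; the theorem below implies that
there is no other.

Since $f_\kappa''+\tfrac\eta2 f_\kappa'=\gamma \eta^{-2} f_\kappa$, in
all cases $\phi(x,t)=\Phi(\eta)$ satisfies
\begin{equation}
  (\partial_t-\partial_{xx})(\psi_\infty-\phi)
  = \frac\gamma{x^2} \, \I_\Oc \, (\phi-u_*) \qquad \text{in } Q \,.
  \label{e.phi}
\end{equation}

\begin{theorem}
\label{t.main}
Let $0 \leq u_*<u^*<\Psi_0$, and let $(u,p)$ be an admissible solution
of \eqref{e.KR} with any switching law.  Then
\begin{gather}
  \lim_{t \to \infty} \, \sup_{\eta \geq 0} \,
    \abs{u(\eta\sqrt t,t)-\Phi(\eta)} = 0 \,, \label{e.main-u} \\
  \lim_{x \to \infty} x \int_x^\infty p^*(y) \, \d y = \gamma \,.
    \label{e.main-p}
\end{gather}
Moreover, as $t \to \infty$, in the sense of measures on
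$\eta \in (0,\infty)$,
\begin{equation}
  d(\eta\sqrt t,t) \rightharpoonup
  2\gamma \int_{\min\{\eta,\alpha\}}^\alpha
    \frac{\Phi(\zeta)-u_*}{\zeta^3} \, \d\zeta \,.
  \label{e.main-d}
\end{equation}
\end{theorem}

\begin{corollary}
\label{c.spacing}
Let $u^*<u_c$, and let $x_n<y_n$ with $x_n \to \infty$.  If the
intervals $(x_n,y_n)$ are gaps, i.e., $p^*=0$ on them, then
$y_n/x_n \to 1$.  If they are bands, i.e., $p^*=1$ on them, then
$x_n(y_n-x_n) \to 0$.  If $u^*>u_c$, then $p^*$ has bounded support.
\end{corollary}

\begin{proof}
By \eqref{e.main-p}, $x\int_x^{\theta x} p^* \, \d y \to \gamma(1-1/\theta)$
for each $\theta>1$.  The limit is positive, which gives the claim for
gaps, and tends to zero as $\theta \to 1$, which gives the claim for
bands.  If $u^*>u_c$, then $u<u^*$ at all late times by
\eqref{e.main-u}.  On a bounded time interval, $u \leq \psi<u^*$ for
large $x$.
\end{proof}

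A function is called caloric, subcaloric, or supercaloric if
$(\partial_t-\partial_{xx})f$ is zero, non-positive, or non-negative.
We use the maximum principle and the usual local estimates
\cite{Lieberman}, and also two standard facts.  If $f$ is continuous,
and subcaloric in the open set $\{f>0\}$, then $f_+$ is subcaloric.  A
bounded family $\{f\}$ for which the measures
$(\partial_t-\partial_{xx})f$ have locally bounded mass is precompact
in $L^1_\loc$; this applies to any bounded family of subcaloric
functions.

For $\lambda \geq 1$ and $f \in \{a,b,\psi,u\}$ we write
$f_\lambda(x,t)=f(\lambda x,\lambda^2 t)$.  These functions solve
\eqref{e.KR} with $k$ and $p$ replaced by
\begin{equation}
  k_\lambda = \lambda^2 k \qquad \text{and} \qquad
  \rho_\lambda(x,t) = \lambda^2 \, p(\lambda x,\lambda^2 t) \,,
\end{equation}
and we put $S_\lambda=k_\lambda a_\lambda b_\lambda$.  Positive
constants $c$, $C$ may depend on the data and on the compact set under
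consideration, but not on $\lambda$.

\section{The first-stage reaction}
\label{s.first}

The goal of this section is a bound for $\partial_t\psi_\lambda$ which
is uniform across the reaction front.  The difficulty is that
$\partial_t S_\lambda$ is not even bounded in $L^1$.

\begin{lemma}
\label{l.basic}
We have $a_t \geq 0 \geq b_t$ and $a_x \leq 0 \leq b_x$.  The functions
$a$ and $q=\nu_a a-\nu_b b$ are convex in $x$, and
\begin{equation}
  \nu_a \abs{a_x} + \nu_b \, b_x \leq \frac C{\sqrt t} \,, \qquad
  \int_x^\infty S(y,t) \, \d y \leq \frac C{x+\sqrt t} \,.
  \label{e.gradient}
\end{equation}
For large $t$, we have $b \leq C\e^{-c\sqrt t}$ when $x \leq c\sqrt t$,
and $\abs{b_t(0,t)} \leq C\e^{-c\sqrt t}$.
\end{lemma}

\begin{proof}
Comparison with time translates gives the signs of $a_t$ and $b_t$.
Thus $\nu_a a_{xx}=a_t+S \geq 0$ and $q_{xx}=a_t-b_t \geq 0$.  Being
convex and bounded, $a$ is non-increasing in $x$, and the maximum
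principle for $b_x$ gives $b_x \geq 0$.

The function $z=a+b_0-b$ is non-negative and bounded, and $z_t=q_{xx}$.
Hence $\int xz \, \d x \leq (\nu_a a_0+\nu_b b_0) t$, and so
$\int z \, \d x \leq C\sqrt t$.  The flux $\nu_a\abs{a_x(0,t)}$ is
non-increasing in $t$ and equals $\frac\d{\d t}\int z \, \d x$.  It is
therefore at most $C/\sqrt t$, and convexity of $q$ yields the first
bound in \eqref{e.gradient}.  The second follows from
$S \leq \nu_a a_{xx}$ and $\abs{a_x} \leq a_0/x$.

In particular, $a \geq a_0/2$ on a rectangle
$[0,\delta\sqrt T] \times [T/4,T]$, with $\delta$ independent of $T$.
There, $b$ is bounded by
$b_0 \e^{-ka_0(t-T/4)/2}+b_0\cosh(\theta x)/\cosh(\theta\delta\sqrt T)$
for small fixed $\theta>0$.  This gives the bound for $b$.  The bound
for $b_t$ follows from Schauder estimates, or directly from the
equation if $\nu_b=0$.
\end{proof}

The convergence of $a_\lambda$ and $b_\lambda$ in the next lemma is
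known \cite{CH,HHP}.  We include the short argument.

\begin{lemma}
\label{l.psi}
In $L^1_\loc(Q)$, we have
\begin{equation}
  a_\lambda \to a_0 \Bigl( 1 -
    \frac{\erf(\eta/2\sqrt{\nu_a})}{\erf(\alpha/2\sqrt{\nu_a})} \Bigr)_+ \,,
  \qquad
  b_\lambda \to b_0 \Bigl( 1 -
    \frac{\erfc(\eta/2\sqrt{\nu_b})}{\erfc(\alpha/2\sqrt{\nu_b})} \Bigr)_+ \,,
  \label{e.ab-limit}
\end{equation}
where the second limit is $b_0 \I_{\{\eta>\alpha\}}$ if $\nu_b=0$.
Further, $\psi \leq C\min\{1,(1+\sqrt t)/x\}$, and
$\psi_\lambda \to \psi_\infty$ uniformly on $[0,\infty)\times[t_1,t_2]$
whenever $0<t_1<t_2$.
\end{lemma}

\begin{proof}
By monotonicity, $(a_\lambda,b_\lambda)$ is precompact in $L^1_\loc$.
By Lemma~\ref{l.basic}, each limit has $ab=0$, and $z=a-b$ solves
$z_t=q_{xx}$ with $q=\nu_a z_+-\nu_b z_-$, $z(x,0)=-b_0$,
$q(0,t)=\nu_a a_0$, and $\int (z+b_0) \, \d x \leq C\sqrt t$.  This
problem has only one bounded solution.  Indeed, for two solutions,
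$Z=\int_0^t (q_1-q_2) \, \d t'$ satisfies $Z_{xx}=z_1-z_2$ and
$Z(0,t)=0$, and multiplication by $Z_t$ gives $Z=0$.  By
\eqref{e.alpha}, the functions in \eqref{e.ab-limit} provide a
solution.

Consequently $S_\lambda=(\nu_a\partial_{xx}-\partial_t)a_\lambda$
converges in distributions on $Q$ to
$\frac{\alpha\beta}{2\sqrt t} \, \delta(x-s(t))$.  By
Lemma~\ref{l.basic}, no mass is lost at $x=0$, $x=\infty$, or $t=0$.
Inserting \eqref{e.gradient} into Duhamel's formula gives the bound for
$\psi$ and equicontinuity of $\Theta*S_\lambda$ for $t>0$.  The
contribution of $u_0$ to $\psi_\lambda$ is $O(1/(\lambda\sqrt t))$.
\end{proof}

\begin{lemma}
\label{l.speed}
For large $t$ and all $x \geq 0$,
\begin{equation}
  t \, a_t \leq (x+C\sqrt t) \, \abs{a_x} \,, \qquad
  t \, \abs{b_t} \leq (x+C\sqrt t) \, b_x + 2b + C\e^{-c\sqrt t} \,.
\end{equation}
\end{lemma}

\begin{proof}
Since $a_t \geq 0$, the maximum principle to the right of $x$ gives
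$a(y,t) \leq a(x,t) \erfc((y-x)/2\sqrt{\nu_a t})$ for $y \geq x$.  Thus
\begin{equation}
  \abs{a_x} \geq a/\sqrt{\pi\nu_a t} \,.
  \label{e.hopf}
\end{equation}
Consider the cooperative operator
\begin{equation*}
  \mathcal L(y,z) = \bigl( y_t-\nu_a y_{xx}+kby-kaz, \;
    z_t-\nu_b z_{xx}+kaz-kby \bigr) \,.
\end{equation*}
Translation invariance of \eqref{e.ab} shows that it annihilates
$(-a_x,b_x)$.  Invariance under scaling about the point $(0,T/2)$ shows
that it annihilates
\begin{equation*}
  (y,z) = \bigl( (2t-T) a_t+xa_x+2a, \; -(2t-T) b_t-xb_x-2b \bigr) \,.
\end{equation*}
On $T/2 \leq t \leq T$, we compare this pair with
$(\bar y,\bar z)=(K\abs{a_x},Kb_x+\eps)$, where
\begin{equation*}
  K(t)=2\sqrt{\pi\nu_a T} \, \Bigl( \frac12+\frac tT \Bigr) \,, \qquad
  \eps = T \max_{T/2 \leq t \leq T} \abs{b_t(0,t)}
    \leq C\e^{-c\sqrt T} \,.
\end{equation*}
Both components of
$\mathcal L(\bar y,\bar z)=(K'\abs{a_x}-ka\eps,K'b_x+ka\eps)$ are
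non-negative for large $T$, as $K'\abs{a_x} \geq 2a/T$ by
\eqref{e.hopf}.  At $t=T/2$ and at $x=0$, we have
$y \leq 2a \leq \bar y$ and $z \leq \eps \leq \bar z$.  Hence
$y \leq \bar y$ and $z \leq \bar z$ at $t=T$, which is the claim.
\end{proof}

\begin{lemma}
\label{l.layer}
Fix $X>2\alpha+1$.  Let $w=k_\lambda^{-1/3}$ if $\nu_b>0$, and
$w=k_\lambda^{-1/2}$ if $\nu_b=0$.  For large $\lambda$, there is a
function $\sigma$ on $[\frac14,4]$ with
$\abs\sigma+\abs{\sigma'} \leq C$ such that, on $[0,X]\times[\frac14,4]$,
\begin{equation}
  \abs{\partial_t a_\lambda} \leq C \,, \qquad
  S_\lambda+\abs{\partial_t S_\lambda}
  \leq Cw^{-2} \, \e^{-c\abs{x-\sigma(t)}/w} + C \,.
  \label{e.layer}
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\lambda$.  With $\eps=C\e^{-c\lambda}$,
Lemmas~\ref{l.basic} and~\ref{l.speed} give
\begin{equation}
  a_t \leq C\abs{a_x} \leq C \,, \qquad
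  \abs{b_t} \leq C(b_x+b)+\eps \,.
  \label{e.speed}
\end{equation}
It therefore suffices to bound $k(\abs{a_x}b+ab_x+ab)$ by the right
hand side of \eqref{e.layer}.  Write $\xi=x-\sigma(t)$.  In both cases
we will have $kb \geq cw^{-2}$ for $\xi \geq w$.  Then
$a_{xx} \geq cw^{-2}a$ there, and multiplying by $a_x$ and integrating
from infinity gives $-a_x \geq ca/w$.  Since $a$ is convex and
$\abs{a_x} \leq C$, it follows that
\begin{equation}
  a+w\abs{a_x} \leq Cw \, \e^{-c\xi/w} \ \text{ for } \xi \geq 0 \,,
  \qquad
  a \leq C(w+\abs\xi) \ \text{ for } \xi \leq 0 \,.
  \label{e.a-layer}
\end{equation}

Suppose first that $\nu_b>0$.  The limit of $q$ is strictly decreasing
in $x$ by \eqref{e.ab-limit}.  So convexity gives
$c \leq -q_x \leq C$ on $[0,X]$.  Let $\sigma(t)$ be the zero of $q$.
It converges to $s(t)$, and $\abs{\sigma'} \leq C$ by \eqref{e.speed}.
We have $b \geq cw$ for $\xi \geq w$, so that \eqref{e.a-layer} holds.
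Also $\nu_b b=\nu_a a-q \leq C(w+\abs\xi)$ and $b_x \leq C$.  This
proves the bound for $\xi \geq -2w$.  For $\xi \leq -w$ we have
$a \geq cw$, so \eqref{e.speed} yields
\begin{equation}
  \nu_b \, b_{xx}+Cb_x \geq cw^{-2} \, b-\eps \,.
  \label{e.b-ineq}
\end{equation}
Since $b_x(0,t)=0$, comparison with
$Cw\cosh(\theta x/w)/\cosh(\theta(\sigma-w)/w)+\eps$ for small fixed
$\theta$ gives $b \leq Cw \, \e^{-\theta\abs\xi/w}+\eps$.  For
$\xi \leq -2w$, \eqref{e.b-ineq} also implies that
$b_x(y) \geq b_x(x)/2-C\eps$ for $x \leq y \leq x+w$.  Hence
$b_x(x) \leq 2b(x+w)/w+C\eps$.  Together with \eqref{e.a-layer}, this
proves the bound for $\xi \leq -2w$.

Now let $\nu_b=0$.  Then $b=b_0\e^{-h}$ with $h=k\int_0^t a \, \d t'$,
and $\nu_a w^2 h_{xx}=a+b_0(1-\e^{-h})$.  Multiplying by $h_x$ and
integrating from infinity, we find
\begin{equation*}
  c\min\{h,\sqrt h\} \leq -w \, h_x \leq C\sqrt h \,.
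\end{equation*}
Define $\sigma(t)$ by $h(\sigma(t),t)=1$; it converges to $s(t)$ by
\eqref{e.ab-limit}.  For $\xi \geq 0$ we have $b \geq b_0/\e$, so
\eqref{e.a-layer} holds and $\sigma'=ka/\abs{h_x} \leq C$.  Finally,
$b+wb_x \leq C\e^{-h/2}$, and $h \geq c\abs\xi/w$ for $\xi \leq 0$.
The bound follows.
\end{proof}

\begin{theorem}
\label{t.psi-t}
On each compact subset of $Q$, $\abs{\partial_t\psi_\lambda} \leq C$
for all large $\lambda$.
\end{theorem}

\begin{proof}
By scaling, it suffices to consider a set $[x_1,x_2]\times[1,2]$.  Let
$\zeta \in C_c^\infty((0,X)\times(\frac14,4))$ equal one near this set,
with $X$ large, and put $\Sigma=\zeta S_\lambda$.  The equation for
$a=a_\lambda$ gives
\begin{equation*}
  \Theta_{\nu_a}*\Sigma = -\zeta a
  + \Theta_{\nu_a} * \bigl( (\zeta_t+\nu_a\zeta_{xx}) \, a \bigr)
  - 2\nu_a \, \partial_x\Theta_{\nu_a} * (\zeta_x a) \,.
\end{equation*}
Since $a_t$ is bounded, so is $\partial_t\Theta_{\nu_a}*\Sigma$ for
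$t \leq 4$.  By \eqref{e.gradient} and \eqref{e.layer}, the remaining
hypotheses of Lemma~\ref{l.transfer} hold uniformly in $\lambda$; note
that $\int \abs\xi \, w^{-2}\e^{-c\abs\xi/w} \, \d\xi$ is independent
of $w$.  Thus $\partial_t\Theta*\Sigma$ is bounded.  The difference
$\psi_\lambda-\Theta*\Sigma$ is bounded, and caloric where $\zeta=1$.
Interior estimates complete the proof.
\end{proof}

\section{Large-scale limits of the precipitation process}
\label{s.limits}

From now on, $(u,p)$ is an admissible solution.  We measure the effect
of precipitation by the depletion $W_\lambda=\psi_\lambda-u_\lambda$.
It satisfies $0 \leq W_\lambda \leq C$ and
\begin{equation}
  (\partial_t-\partial_{xx}) W_\lambda = \rho_\lambda \, R(u_\lambda) \,.
  \label{e.W}
\end{equation}

\begin{lemma}
\label{l.V}
On each compact subset of $Q$,
$\abs{\partial_t W_\lambda}+\abs{\partial_t u_\lambda} \leq C$ for all
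large $\lambda$.
\end{lemma}

\begin{proof}
It suffices to prove this for regular solutions, with a constant
independent of the solution and of its switching law.  We drop the
index $\lambda$ and fix a parabolic cylinder with closure in $Q$.  By
Theorem~\ref{t.psi-t}, $\abs{\psi_t} \leq K$ there.  The continuous
function $V=W_t=\psi_t-u_t$ satisfies
\begin{equation*}
  V_t-V_{xx} = R(u) \, \rho_t + \rho \, \I_{\{u>u_*\}} \, u_t \,.
\end{equation*}
Where $V>K$ we have $u_t<0$.  Then $u<\bar u$, so $\rho_t=0$, and the
right hand side is non-positive.  Where $V<-K$ we have $u_t>0$, and the
right hand side is non-negative.  Hence both functions $(\pm V-K)_+$
are subcaloric.

Let $r$ denote the parabolic distance to the parabolic boundary of the
cylinder.  Suppose that $\max r^2\abs V \to \infty$ along some sequence
of solutions and values of $\lambda$, and let $P$ be a point of
maximum.  On the backward cylinder with top center $P$ and radius
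$r(P)/2$, we have $\abs V \leq 4\abs{V(P)}$.  Rescale this cylinder to
unit size and divide $V$ by $\abs{V(P)}$.  We obtain functions
$\hat V$ with $\abs{\hat V} \leq 4$ and $\abs{\hat V(0)}=1$, such that
$(\pm\hat V-\eps)_+$ are subcaloric with $\eps \to 0$.  In particular,
the sequence $\hat V$ is precompact in $L^1$.  Each $\hat V$ is the
time derivative of a function of size $O(r(P)^{-2}\abs{V(P)}^{-1})$, so
$\hat V \to 0$ in distributions, and therefore in $L^1$.  The local
bound for subcaloric functions now gives
$1 \leq \eps+C\lVert \hat V \rVert_{L^1} \to 0$, a contradiction.
\end{proof}

\begin{lemma}
\label{l.origin}
Let $\theta=u_*/\Psi_0$.  Then
$\liminf_{t \to \infty} \inf_x (u-\theta\psi) \geq 0$ and
$u(0,t) \to u_*$.
\end{lemma}

\begin{proof}
Given $\eps>0$, we have $\theta\psi \leq u_*+\eps$ for $t \geq t_1$ by
Lemma~\ref{l.psi}.  Where $y=\theta\psi-u-\eps$ is positive,
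$R(u)=0$, so that $y_t-y_{xx}=(\theta-1)S \leq 0$.  Thus $y_+$ is
subcaloric on $\R\times(t_1,\infty)$.  Its initial value has compact
support, so $y_+ \to 0$ uniformly.  This proves the first claim, and
also $\liminf u(0,t) \geq u_*$.

If $p$ vanished almost everywhere, $u=\psi$ would exceed $u^*$, which
is impossible.  Hence $p(x,t) \geq p_1(x)$ for all large $t$, for some
non-trivial $p_1 \geq 0$.  Let $z$ solve $z_t=z_{xx}-p_1 z$ on $\R$
with $z(\,\cdot\,,0)=1$.  It decreases to a bounded solution of
$z''=p_1 z$, which is convex, hence constant, hence zero.  Since
$p \, R(u) \geq p_1 (u-u_*)$, comparison and \eqref{e.gradient} give,
for fixed $N$ and large $t$,
\begin{equation*}
  u(0,t)-u_* \leq C z(0,N)
  + C\int_{t-N}^t \frac{\d t'}{\sqrt{t' \, (t-t')}} \,.
\end{equation*}
Let $t \to \infty$, then $N \to \infty$.
\end{proof}

\begin{theorem}
\label{t.limit}
Every sequence $\lambda \to \infty$ has a subsequence along which
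$u_\lambda \to U$ uniformly on all strips $[0,\infty)\times[t_1,t_2]$
with $t_1>0$, and $\rho_\lambda \rightharpoonup \I_\Oc \, \mu(\d x) \, \d t$
as measures on $Q$.  Here $\mu$ is a non-negative measure on
$(0,\infty)$, and the following hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $W=\psi_\infty-U$ is non-negative and locally Lipschitz in $Q$,
and
\begin{equation}
  W_t-W_{xx} = \mu \, \I_\Oc \, (U-u_*) \,.
  \label{e.limit}
\end{equation}
\item $0 \leq U \leq u^*$ in $Q$, $U<u^*$ off $\Pc$, $U \geq u_*$ in
$\Oc$, and $U(0,t)=u_*$.
\item $U(x,x^2/\alpha^2)=u^*$ for $x$ in the support of $\mu$, and
$\mu([x,2x]) \leq C/x$.
\end{enumerate}
The set $\Omega$ of all limits $U$ is compact and invariant under
parabolic scaling.  The local Lipschitz bounds and the constant $C$ are
uniform on $\Omega$.
\end{theorem}

\begin{proof}
By \eqref{e.W} and Lemma~\ref{l.V}, $\partial_{xx}W_\lambda \leq C$
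locally.  So the functions $W_\lambda$ are locally uniformly Lipschitz
in $Q$, and a subsequence converges.  For large $x$, $u_\lambda$ is
uniformly small by Lemma~\ref{l.psi}.  Near $x=0$, Lemma~\ref{l.origin}
and the fact that $W_\lambda$ is non-negative and supercaloric give
\begin{equation*}
  \theta\psi_\lambda-o(1) \leq u_\lambda
  \leq \psi_\lambda-(W_0-o(1)) \erfc(x/\sqrt{2t}) \,.
\end{equation*}
In the limit, both bounds equal $u_*$ at $x=0$.  Hence the convergence
is uniform on strips and $U(0,t)=u_*$.  The lower bound holds for all
$x$ and gives $U \geq u_*$ in $\Oc$.

Testing \eqref{e.W} shows that $\rho_\lambda R(u_\lambda)$ is bounded
in $L^1_\loc(Q)$.  If $U>u^*$ at some point, then
$\rho_\lambda R(u_\lambda) \geq c\lambda^2$ near that point.  Thus
$U \leq u^*$.  Off $\Pc$, $U$ is subcaloric.  To the right of $\Pc$,
the maximum principle gives
\begin{equation}
  U \leq u^* \erfc(\eta/2)/\erfc(\alpha/2) < u^* \,.
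  \label{e.ahead}
\end{equation}
In $\Oc$, the strong maximum principle and $U(0,t)=u_*$ give $U<u^*$.

Next, we bound $\rho_\lambda$ on $x_1 \leq x \leq x_2$, $t \leq t_2$.
By Lemma~\ref{l.psi}, there is $t_1>0$ such that $\rho_\lambda=0$ for
$t \leq t_1$ and large $\lambda$.  By Lemma~\ref{l.V}, there is $h>0$,
independent of $\lambda$, with the following property.  If
$u_\lambda(x,\cdot\,)$ reaches $u^*$ during $[t-h,t]$, then
$R(u_\lambda(x,t)) \geq (u^*-u_*)/2$.  If it does not, then
$\rho_\lambda(x,\cdot\,)$ is constant on this interval.  Therefore
\begin{equation*}
  \rho_\lambda(x,t)-\rho_\lambda(x,t-h)
  \leq C \rho_\lambda(x,t) \, R(u_\lambda(x,t))
\end{equation*}
almost everywhere.  Integration bounds the integral of $\rho_\lambda$
over $[x_1,x_2]\times[t_2-h,t_2]$.  As $t_2$ is arbitrary, the
non-negative measures $\partial_t\rho_\lambda$ have locally bounded
mass.

Along a further subsequence, these measures converge.  Since they
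vanish on $\{u_\lambda<u^*\}$, the limit is supported in
$\{U=u^*\} \subset \Pc$.  Let $\mu$ be its projection onto the
$x$-axis.  Integration in time gives the limit of $\rho_\lambda$, and
\eqref{e.limit} follows.  A rescaled limit is again a limit, so the
bound for $\mu([1,2])$ yields the bound for $\mu([x,2x])$.  Compactness
of $\Omega$ follows by a diagonal argument.
\end{proof}

\section{Absence of gaps in the limit}
\label{s.gaps}

Let $U \in \Omega$ and $V=W_t$.  We call a point of $\Pc$ where $U=u^*$
a \emph{contact point}.  Our aim is to show that, when
$u^* \leq u_c$, every point of $\Pc$ is a contact point.  Put
\begin{equation}
  E(x,t)=\erfc(\eta/2) \,, \qquad
  A=\frac{\Psi_0-u^*}{\erfc(\alpha/2)} \,.
\end{equation}
The function $E_t$ is positive and caloric in $Q$.  By \eqref{e.ahead},
\begin{equation}
  W \geq AE \ \text{ for } x \geq s(t) \,,
  \quad \text{with equality at contact points.}
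  \label{e.obstacle}
\end{equation}
Since $W$ is supercaloric with $W(0,t)=W_0$, we also have
\begin{equation}
  W \geq W_0 E \quad \text{in } Q \,.
  \label{e.dirichlet}
\end{equation}

\begin{lemma}
\label{l.decay}
Uniformly on $\Omega$, $0 \leq V \leq Ct^{-1}\eta \, \e^{-\eta^2/8}$.
\end{lemma}

\begin{proof}
Let $\delta(x,t)=W(x,t+h)-W(x,t)$ with $h>0$.  As $\psi_\infty$ is
constant in $\Oc$, \eqref{e.limit} gives
\begin{equation*}
  \delta_t-\delta_{xx} = -\mu \, \I_\Oc \, \delta
  + \mu \, \I_{\{s(t) \leq x<s(t+h)\}} \, (U(x,t+h)-u_*) \,.
\end{equation*}
The last term is non-negative.  So $\delta_-$ is subcaloric and
bounded, and it vanishes at $x=0$ and at $t=0$.  Thus $\delta \geq 0$.

By scaling, it remains to prove the upper bound at $t=1$.  On
$(0,\alpha/2)\times(\frac12,1) \subset \Oc$, the function $\delta/h$ is
non-negative and subcaloric, vanishes at $x=0$, and has integral at
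most $C\sup W$.  Hence $\delta/h \leq Cx$ for $x \leq \alpha/4$, $t=1$.
For large $x$, the bound follows from interior estimates, because $W$
is caloric there and $0 \leq W \leq \psi_\infty$.  In between, $V$ is
bounded by Theorem~\ref{t.limit}.
\end{proof}

Let $m$ be the image of $(u^*-u_*)\mu$ under the map
$x \mapsto t=x^2/\alpha^2$.  We write $m \, \delta_\Pc$ for the
corresponding measure on $\Pc$.

\begin{lemma}
\label{l.contact}
The function $V$ has a lower semicontinuous representative, continuous
except possibly at contact points, and
\begin{equation}
  V_t-V_{xx} = m \, \delta_\Pc - \mu \, \I_\Oc \, V \,.
  \label{e.V}
\end{equation}
At each contact point $P=(x_0,t_0)$,
\begin{gather}
  V(P) = \lim_{h \searrow 0} \frac{W(x_0,t_0)-W(x_0,t_0-h)}h
    \leq AE_t(P) \,, \label{e.contact1} \\
  \limsup_{(x,t) \to P} V(x,t) \leq AE_t(P) \,. \label{e.contact2}
\end{gather}
Consequently, $Y=(V-AE_t)_+$ is continuous and subcaloric in $Q$.
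\end{lemma}

\begin{proof}
For each $x$, $U(x,\cdot\,)$ is locally Lipschitz.  Differentiating
\eqref{e.limit}, we obtain $V_t-V_{xx}=m \, \delta_\Pc+F\mu$, where
$F=\I_\Oc \, U_t$ is locally bounded.  The local heat potential of
$F\mu$ is continuous, since $\Theta \leq Ct^{-1/2}$.  Thus $V$ is
continuous off the support of $m \, \delta_\Pc$.  In particular
$F=-\I_\Oc V$, which proves \eqref{e.V}.  Near a point $P=(x_0,t_0)$ of
$\Pc$, for each small $h>0$, we can write
\begin{equation*}
  V = I_h+B_h \,, \qquad
  I_h(x,t)=\int_{(t_0-h,t)} \Theta(x-s(t'),t-t') \, m(\d t') \,,
\end{equation*}
with $B_h$ continuous.  This defines $V$ on $\Pc$, independently of
$h$.  It is lower semicontinuous by Fatou's lemma.  An atom of $m$
would make $V$ unbounded, so $m$ has no atoms.

Let $P$ be a contact point.  The difference quotient in
\eqref{e.contact1} is the mean of $V(x_0,\cdot\,)$ over $(t_0-h,t_0)$.
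By \eqref{e.obstacle}, it does not exceed the corresponding mean of
$AE_t$.  Lower semicontinuity gives $V(P) \leq AE_t(P)$.  In
particular, $(t_0-t')^{-1/2}$ is $m$-integrable to the left of $t_0$.
The mean of $\Theta(x_0-s(t'),t-t')$ over $t \in (t_0-h,t_0)$ is at
most $C(t_0-t')^{-1/2}$, uniformly in $h$.  So dominated convergence
gives the equality in \eqref{e.contact1}.

To prove \eqref{e.contact2}, fix a small $h$.  If $m$ vanishes on some
interval with right end point $t_0$, we take $h$ smaller than its
length.  Let $(x,t) \to P$.  If $m((t_0-h,t))=0$, then
$V(x,t)=B_h(x,t)$, and this tends to $B_h(P) \leq V(P)$.  Otherwise,
let $t_1$ be the largest point in the support of the restriction of $m$
to $(t_0-h,t)$.  Then $P_1=(s(t_1),t_1)$ is a contact point, and
$P_1 \to P$ by the choice of $h$.  For $t'<t_1$,
\begin{equation*}
  \Theta(x-s(t'),t-t') \leq \frac1{\sqrt{4\pi(t_1-t')}}
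  \leq \Theta(s(t_1)-s(t'),t_1-t') + C\sqrt h \,.
\end{equation*}
Since $m$ has no atom at $t_1$, it follows that
$I_h(x,t) \leq I_h(P_1)+C\sqrt h$.  Using \eqref{e.contact1} at $P_1$,
we find
\begin{equation*}
  V(x,t) \leq AE_t(P_1)+B_h(x,t)-B_h(P_1)+C\sqrt h \,.
\end{equation*}
Letting $(x,t) \to P$ and then $h \to 0$ proves \eqref{e.contact2}.

Hence $Y$ is continuous and vanishes at all contact points.  On
$\{Y>0\}$, \eqref{e.V} gives $Y_t-Y_{xx}=-\mu \, \I_\Oc V \leq 0$.
\end{proof}

\begin{theorem}
\label{t.nogaps}
Let $U \in \Omega$.  If $u^* \geq u_c$, then $U=\phi$ and $\mu=0$.  If
$u^*<u_c$, then $U=\phi$ for $x \geq s(t)$, and $V$ is continuous in
$Q$.
\end{theorem}

\begin{proof}
If $u^*>u_c$, then \eqref{e.dirichlet} gives $U \leq u_c<u^*$, so
$\mu=0$.  Thus $W$ is bounded and caloric, and $W=W_0E$.

Let $u^* \leq u_c$.  We claim that $Y=0$.  Consider the first moment
\begin{equation*}
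  J_U(t)=\int_0^\infty x \, Y(x,t) \, \d x \,.
\end{equation*}
By Lemma~\ref{l.decay}, we may test the non-negative measure
$Y_{xx}-Y_t$ with the function $x$.  This shows that $J_U$ is
non-increasing, and that $Y$ is caloric on any time interval on which
$J_U$ is constant.  The rescaled limit
$U_\lambda(x,t)=U(\lambda x,\lambda^2t)$ has
$J_{U_\lambda}(t)=J_U(\lambda^2t)$.

The functional $U \mapsto \int_1^2 J_U \, \d t$ is continuous on
$\Omega$.  Indeed, by \eqref{e.V} the functions $V$ form a precompact
family in $L^1_\loc$, and Lemma~\ref{l.decay} provides an integrable
majorant.  Let $U$ be a maximizer.  Comparing it with $U_\lambda$ for
$\lambda<1$, we see that $J_U$ is constant on $(0,2)$.

Suppose that this constant is positive.  Then $Y$ is caloric for
$t<2$, and positive by the strong maximum principle.  So $V=AE_t+Y$ is
caloric for $t<2$, which means that $W_t-W_{xx}$ is independent of $t$
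there.  This measure vanishes to the right of $\Pc$, hence for all
$t<2$.  It follows that $W=W_0E$ for $t<2$, so that $U=u_c$ on that
part of $\Pc$.  If $u^*<u_c$, this contradicts $U \leq u^*$.  If
$u^*=u_c$, then $A=W_0$ and $Y=0$, which is also a contradiction.

Thus the maximum is zero, and by scale invariance $Y=0$ for every
$U \in \Omega$.  Integrating $V \leq AE_t$ from $t=0$, we obtain
$W \leq AE$.  If $u^*=u_c$, then \eqref{e.dirichlet} gives $W=W_0E$.
Then $U=\phi$, and $\mu=0$ by \eqref{e.limit}.  If $u^*<u_c$, then
\eqref{e.obstacle} gives $W=AE$, i.e., $U=\phi$, for $x \geq s(t)$.
Every point of $\Pc$ is now a contact point, and $V=AE_t$ on $\Pc$ by
\eqref{e.contact1}.  Since $V$ is lower semicontinuous and
$V \leq AE_t$, it is continuous.
\end{proof}

\section{Convergence to the self-similar profile}
\label{s.identify}

In the supercritical case, we now know both $U$ and $U_x$ on $\Pc$.  It
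remains to show that these data determine the unknown coefficient
$\mu$ in $\Oc$.

\begin{theorem}
\label{t.liouville}
Let $u^*<u_c$ and $U \in \Omega$.  Then $U=\phi$ and
$\mu=\gamma x^{-2} \, \d x$.
\end{theorem}

\begin{proof}
Put $v=(U-\phi)_t$ and $\tilde\mu=\mu-\gamma x^{-2} \, \d x$.  Let
$\tilde m$ be the image of $(u^*-u_*)\tilde\mu$ under
$x \mapsto x^2/\alpha^2$.  By \eqref{e.kappa}, $\Psi-\Phi$ is
continuously differentiable.  So Theorem~\ref{t.nogaps} shows that $v$
is continuous in $Q$ and vanishes outside $\Oc$.  Subtracting
\eqref{e.phi} and \eqref{e.limit} and differentiating in time, we get
\begin{equation}
  \mathcal H v \equiv v_t-v_{xx}+\gamma x^{-2} v
  = \tilde\mu \, \I_\Oc V - \tilde m \, \delta_\Pc \,.
  \label{e.v}
\end{equation}

Mollify \eqref{e.v} in $\Oc$, and apply to $\pm v$ a smooth convex
function which vanishes on $(-\infty,\eps]$ and has slope at most one.
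The composition vanishes near $\Pc$.  Letting it tend to the positive
part, we obtain Kato's inequality in all of $Q$,
\begin{equation*}
  \mathcal H v_\pm \leq \tilde\mu_\pm \, \I_\Oc V \,.
\end{equation*}
Hence $\mathcal Hv_+$ and $\mathcal Hv_-$ are measures, and their
restrictions to $\Pc$ are non-positive.  By \eqref{e.v}, the difference
of these restrictions is $-\tilde m \, \delta_\Pc$.  Their sum is
therefore at most $-\abs{\tilde m} \, \delta_\Pc$, so that
\begin{equation*}
  \mathcal H\abs v
  \leq \abs{\tilde\mu} \, \I_\Oc V - \abs{\tilde m} \, \delta_\Pc \,.
\end{equation*}
Since $U_t=-V$ in $\Oc$ and $U=u^*$ on $\Pc$, the right hand side is
exactly $-N_t$, where $N=\abs{\tilde\mu} \, \I_\Oc \, (U-u_*) \geq 0$.
Thus
\begin{equation*}
  (\abs v+N)_t - \abs v_{xx} + \gamma x^{-2} \abs v \leq 0 \,.
\end{equation*}

We test this inequality with $x^\kappa$, which satisfies
$(x^\kappa)''=\gamma x^{-2} x^\kappa$.  A cutoff at $x=\eps$ causes an
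error $O(\eps^\kappa)$, because $\abs v \leq Cx \, t^{-3/2}$ in $\Oc$
by Lemma~\ref{l.decay}.  It follows that
\begin{equation*}
  \mathcal E(t) = \int_0^{s(t)} x^\kappa \abs v \, \d x
  + \int_{(0,s(t))} x^\kappa \, (U-u_*) \, \abs{\tilde\mu}(\d x)
\end{equation*}
is non-increasing.  On the other hand,
$\abs{\tilde\mu}([x,2x]) \leq C/x$ and $\kappa>1$, so that
\begin{equation*}
  \mathcal E(t) \leq Ct^{(\kappa-1)/2} \to 0 \qquad \text{as } t \to 0 \,.
\end{equation*}
Hence $\mathcal E=0$.  Then $v=0$, so $U=\phi$.  As $\phi>u_*$ in
$\Oc$, also $\tilde\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Theorems~\ref{t.nogaps} and~\ref{t.liouville}, all subsequences in
Theorem~\ref{t.limit} have the same limit.  Therefore, as
$\lambda \to \infty$, $u_\lambda \to \phi$ uniformly on strips and
$\rho_\lambda \rightharpoonup \gamma x^{-2} \I_\Oc$.  Taking $t=1$
gives \eqref{e.main-u}.

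Since $\Phi<u^*$ on $[0,\alpha/2]$, we have $u<u^*$ for
$x \leq s(t)/2$ and all large $t$.  Hence $p(x,t)=p^*(x)$ in this
region, and $\lambda^2p^*(\lambda x) \rightharpoonup \gamma x^{-2}$ on
$(0,\infty)$.  In particular $\int_x^{2x} p^* \, \d y \leq C/x$ for
large $x$.  This controls the tail of the integral and gives
\eqref{e.main-p}.  Finally,
\begin{equation*}
  d(\lambda x,\lambda^2) = \int_0^1 \rho_\lambda \, R(u_\lambda) \, \d t
  \rightharpoonup \frac\gamma{x^2} \int_0^1 \I_\Oc \, (\phi-u_*) \, \d t \,,
\end{equation*}
and the substitution $t=x^2/\zeta^2$ yields \eqref{e.main-d}.
\end{proof}

\section{Discussion}

At large distances, the Keller--Rubinow model deposits a continuous
density of precipitate.  The first-stage reaction enters this density
only through $\alpha$ and $\beta$, and the switching law only through
the threshold $u^*$.  In particular, the absence of a spacing law is
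not caused by the fast reaction limit, by the immobility of one
reactant, or by the discontinuity of the relay.

The proof also locates the cause.  Under rescaling, a pattern of bands
in geometric progression would appear as a sequence of atoms of $\mu$.
Atoms are excluded by Lemma~\ref{l.V}, which relies on the rule that
$p$ does not increase while the concentration is falling.  This
suggests that a supersaturation model can produce the spacing law only
if nucleation, once started, continues by itself.  Additional dynamics
for the onset of precipitation have been proposed in \cite{DFMO2}.

Three questions are left open.  We obtain no rate of convergence, and
no description of $p^*$ on the scale of the reaction layer.  We do not
know whether admissible solutions for the step function are unique.
Finally, we do not know whether the theorem holds without
admissibility.  The completed relay allows $p$ to jump to one on a
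whole interval on which $u=u^*$, and our estimates do not control such
events.  In particular, we make no claim about limits of the
regularization used in \cite{HHMO}, which is based on the time integral
of $(u-u^*)_+$.

\appendix
\section{Heat potentials of a thin moving source}

The following lemma transfers a bound for the time derivative of a heat
potential from one diffusivity to another.  The operator which relates
the two potentials is a singular integral, so the thinness of the
source is essential.

\begin{lemma}
\label{l.transfer}
Let $\nu>0$ and $\Sigma \in C_c^\infty(\R\times(\frac14,4))$.  Suppose
that there are functions $\sigma$ and $f$ such that, for
$t \in [\frac14,4]$,
\begin{equation*}
  \abs{\sigma'} \leq L \,, \quad
  \int \abs\Sigma \, \d x \leq L \,, \quad
  \abs{\Sigma_t(\sigma(t)+\xi,t)} \leq f(\xi) \,, \quad
  \int \abs\xi \, f(\xi) \, \d\xi \leq L \,.
\end{equation*}
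If $\abs{\partial_t\Theta_\nu*\Sigma} \leq L$ for $t \leq 4$, then
$\abs{\partial_t\Theta_1*\Sigma} \leq C(L,\nu)$ for $t \leq 4$.
\end{lemma}

\begin{proof}
Write $\tau=t-t'$ and $\Delta=\sigma(t)-\sigma(t')$, so that
$\abs\Delta \leq L\tau$.  Let $j(t)=\int\Sigma \, \d x$ and,for $n \in \{1,\nu\}$,
\begin{equation*}
  P_n(x,t) = \int_{1/4}^t \Theta_n(x-\sigma(t'),\tau) \, j'(t') \, \d t' \,.
\end{equation*}
Since $\abs{\partial_{xx}\Theta_n} \leq C\tau^{-3/2}$, we have
$\abs{\partial_x\Theta_n(y+\Delta,\tau)} \leq \abs{\partial_x\Theta_n(y,\tau)}+C\tau^{-1/2}$.
Also $\int_0^\infty \abs{\partial_x\Theta_n(y,\tau)} \, \d\tau \leq C$.
Hence
\begin{equation*}
  \sup_y \int_{1/4}^t
    \abs{\partial_x\Theta_n(y-\sigma(t'),\tau)} \, \d t' \leq C \,.
\end{equation*}
The difference $\partial_t\Theta_n*\Sigma-P_n$ equals
\begin{equation*}
  \int_{1/4}^t \int_\R
  \bigl( \Theta_n(x-\sigma(t')-\xi,\tau)-\Theta_n(x-\sigma(t'),\tau) \bigr)
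  \, \Sigma_t(\sigma(t')+\xi,t') \, \d\xi \, \d t' \,,
\end{equation*}
and is therefore bounded by $C\int\abs\xi f \, \d\xi \leq C$.  In
particular, $P_\nu$ is bounded.

On the curve $x=\sigma(t)$,
\begin{equation*}
  P_1-\sqrt\nu \, P_\nu = \int_{1/4}^t \ell(t,t') \, j'(t') \, \d t' \,,
  \qquad
  \ell = \frac{\e^{-\Delta^2/4\tau}-\e^{-\Delta^2/4\nu\tau}}{\sqrt{4\pi\tau}} \,.
\end{equation*}
Here $\abs\ell \leq C\tau^{1/2}$ and
$\abs{\partial_{t'}\ell} \leq C\tau^{-1/2}$.  Integration by parts
bounds this integral by $C\sup\abs j \leq C$.  Thus $P_1$ is bounded on
the curve.  It is continuous, caloric off the curve, and vanishes at
$t=\frac14$ and as $\abs x \to \infty$.  By the maximum principle it is
bounded everywhere, and so is $\partial_t\Theta_1*\Sigma$.
\end{proof}

\end{document}
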